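# Ladder operators and asymptotic shape invariance for arbitrary perturbations of the box and Hulthén potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free particle in a box and the Hulthén potential each belong to a hidden shape invariant family, which supplies their ladder operators. We prove that these two families govern the supersymmetric hierarchies of all square integrable perturbations. For any $V\in L^2(0,\pi)$, the $n$-th member of the hierarchy approaches $n(n-1)/\sin^2x+\bar V$ monotonically in $L^2$, where $\bar V$ is the mean of $V$. The deviations from shape invariance satisfy an exact sum rule. For twice continuously differentiable $V$ the first correction is $(V(0)-V(\pi))\cos x/4n$. For perturbed Hulthén potentials the convergence holds on every bounded interval, and it can fail on the whole half-line. In both problems the ladder operators approach the shape invariant ones in norm.

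*Key words:* supersymmetric quantum mechanics, shape invariance, ladder operators, sum rules.

## 1. Introduction

Shape invariance [1–3] reduces a Schrödinger equation to algebra, and it yields ladder operators when the supercharges are combined with a shift of the parameter [4,5]. Drigo Filho and Ricotta [6] observed that the free particle in a box and the Hulthén potential have this property in hidden form: it appears once the position in the supersymmetric hierarchy is treated as a parameter. Later work classified the conventional shape invariant superpotentials [7], found rational extensions of them [8,9], and studied the hierarchy of the free box in detail [10]. These results concern special potentials.

Here we drop exact solvability. We add an arbitrary real square integrable function, of any size, to either potential of [6], and prove that the hierarchy returns to the same hidden family. The two systems of [6] are the case in which the deviation vanishes from the start. To our knowledge the convergence theorems, the sum rule for the box and the formula for the first correction are new.

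The hierarchy itself is due to Crum [11] and Sukumar [12]. Benguria and Loss [13] followed the $L^2$ norm of the potential along it to prove a Lieb–Thirring inequality. The closest work is that of Read [14], who applied their method to perturbations of single-well, Pöschl–Teller and Coulomb potentials and obtained eigenvalue bounds. Our one-step identity (7) is a computation of this kind, in the spirit of the step-by-step sum rules of [15]. What we add is control of the potential that remains after infinitely many steps.

We take $\hbar=2m=1$ and $a=1,2,\dots$. For the box, $I=(0,\pi)$ and

$$W_a^0=-a\cot x,\qquad U_a=\frac{a(a-1)}{\sin^2x},\qquad E_a^0=a^2. \tag{1}$$

For the Hulthén problem, $I=(0,\infty)$, $\delta>0$ and

$$W_a^0=\frac1a-\frac{a\delta}{2}\coth\frac{\delta x}{2},\qquad U_a=\frac{a(a-1)\delta^2}{4\sinh^2(\delta x/2)}-\frac{2\delta}{e^{\delta x}-1},\qquad E_a^0=-\kappa_a^2, \tag{2}$$

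where $\kappa_a=1/a-a\delta/2$. The hidden shape invariance of [6] is the pair of identities

$$(W_a^0)^2-(W_a^0)'+E_a^0=U_a,\qquad (W_a^0)^2+(W_a^0)'+E_a^0=U_{a+1}. \tag{3}$$

Given a real $q_a\in L^2(I)$, let

$$H_a=-\frac{d^2}{dx^2}+U_a+q_a,$$

with Dirichlet conditions, that is, with form domain $H_0^1(I)$. Choose a factorization energy $E_a\le\inf\operatorname{spec}H_a$. In the box it is always the lowest eigenvalue. On the half-line, where the essential spectrum is $[0,\infty)$, it is specified in Section 3. Let $\varphi_a$ be the solution of energy $E_a$ that vanishes at $x=0$. By Sturm's theorem it has no zero in $I$. Put

$$W_a=-\varphi_a'/\varphi_a=W_a^0+w_a,\qquad \epsilon_a=E_a-E_a^0,\qquad A_a^\pm=\mp\frac{d}{dx}+W_a .$$

Thus $w_a$ is the deviation from the shape invariant superpotential. Below, $\|\cdot\|$ is the $L^2$ norm. The first lemma is the usual Darboux step, with the regularity that we need.

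**Lemma 1.** *The derivative $w_a'$ is in $L^2(I)$, and $w_a$ vanishes at each finite endpoint. On the half-line, $W_a$ has a limit $k_a$ at infinity, and $k_a^2=-E_a$. With $q_{a+1}=q_a+2w_a'$,*

$$H_a-E_a=A_a^+A_a^-,\qquad H_{a+1}-E_a=A_a^-A_a^+ . \tag{4}$$

*The operator $H_{a+1}$ is unitarily equivalent to $H_a$ with the eigenstate of energy $E_a$, if there is one, removed.*

*Proof.* Write $\varphi_a=\varphi^0h$, where $\varphi^0=\exp(-\int W_a^0)\sim x^a$. Then $h''=2W_a^0h'+(q_a-\epsilon_a)h$. Near zero, a solution is given by the Volterra equation

$$h'(x)=\varphi^0(x)^{-2}\int_0^x(\varphi^0)^2(q_a-\epsilon_a)h\,dt,\qquad h(0)=1. \tag{5}$$

An independent solution of the Schrödinger equation behaves as $x^{1-a}$, so (5) describes $\varphi_a$. Since $\varphi^0$ increases near zero, $|h'(x)|\le\int_0^x|(q_a-\epsilon_a)h|$. Hardy's inequality gives $h'/x\in L^2$, and therefore $h''\in L^2$, near zero. This proves the assertions on $w_a=-h'/h$ at $x=0$. The same argument applies at $x=\pi$.

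On the half-line, $W=W_a$ solves $W^2+E_a-W'=Y$, where $Y=U_a+q_a\in L^2(1,\infty)$. For a smooth cutoff $\eta$,

$$\int\eta^2W^2=\int\eta^2(Y-E_a)-2\int\eta\eta'W .$$

Translating $\eta$ and using Cauchy–Schwarz, we bound $\int_x^{x+1}W^2$ uniformly for large $x$. The equation then bounds $\int_x^{x+1}|W'|$, so $W$ is bounded. Next,

$$\int_1^XY^2=\int_1^X\big[(W^2+E_a)^2+W'^2\big]-2\Big[\tfrac13W^3+E_aW\Big]_1^X .$$

Hence $W'$ and $W^2+E_a$ are in $L^2(1,\infty)$. In particular $W$ is uniformly continuous, so $W^2\to-E_a$ and $W$ has a limit.

By Hardy's inequality $A_a^\pm$ map $H_0^1$ boundedly to $L^2$. Integration by parts identifies $\|A_a^-f\|^2$ and $\|A_a^+f\|^2$ with the closed forms of $H_a-E_a$ and $H_{a+1}-E_a$. If $g$ and $A_a^+g$ are in $L^2$, then

$$g=\varphi_a^{-1}\Big(C-\int_0^x\varphi_aA_a^+g\Big).$$

Here $C=0$, because $1/\varphi_a$ is not square integrable near zero. Hardy's inequality gives $g/x\in L^2$ near zero, and likewise at $\pi$, so $g\in H_0^1$. Thus $A_a^+$ is the adjoint of $A_a^-$ and has no kernel. This proves (4). The last assertion follows from the commutation theorem: for a closed, densely defined operator $A$, the operators $A^*A$ and $AA^*$ are unitarily equivalent on the orthogonal complements of their kernels [16]. ∎

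Starting from $q_1$, Lemma 1 generates the whole hierarchy. Subtracting (3) from the Riccati equations for $W_a$ gives

$$q_a=2W_a^0w_a+w_a^2+\epsilon_a-w_a',\qquad q_{a+1}=2W_a^0w_a+w_a^2+\epsilon_a+w_a'. \tag{6}$$

It follows that

$$q_{a+1}^2-q_a^2=\Big(4W_a^0w_a^2+\tfrac43w_a^3+4\epsilon_aw_a\Big)'-4(W_a^0)'w_a^2 . \tag{7}$$

The bracket vanishes at a finite endpoint, because $w_a=o(d^{1/2})$ at distance $d$ from it. In both families $(W_a^0)'>0$.

The next lemma will show that the nonlinear term of (6) has a small total effect at high levels.

**Lemma 2.** *On an interval $(0,L)$, suppose that $w_a(0)=0$, $\sup_a\|w_a'\|<\infty$ and $\sum_aa\|w_a\|^2<\infty$. Then $\sum_a\|w_a^2\|<\infty$.*

*Proof.* Since $\|w\|_\infty^2\le2\|w\|\|w'\|$, we have $\|w_a^2\|\le C\|w_a\|^{3/2}$. By Hölder's inequality,

$$\sum_a\|w_a\|^{3/2}\le\Big(\sum_aa\|w_a\|^2\Big)^{3/4}\Big(\sum_aa^{-3}\Big)^{1/4}<\infty .\qquad∎$$

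We define the ladder operators as in [4–6]. They act on sequences $F=(F_a)\in\bigoplus_aL^2(I)$. Let $(TF)_a=F_{a+1}$, let $A^\pm$ act on the component $a$ as $A_a^\pm$, and set

$$B_+=A^+T,\qquad B_-=T^\dagger A^- .$$

By (4), $B_+B_-=H_a-E_a$ on the component $a$, and $[B_-,B_+]=E_a-E_{a-1}$ on the components $a\ge2$. When $\varphi_n$ is normalizable, $B_+^{n-1}$ carries it to the eigenfunction $A_1^+\cdots A_{n-1}^+\varphi_n$ of $H_1$.

This algebra holds for any hierarchy. Shape invariance is what makes the operators explicit. Let $B_\pm^0$ be the explicit operators built from $W_a^0$. The differences $B_\pm-B_\pm^0$ are multiplications by $w_a$ composed with a shift. Hence, if $\Pi_n$ is the projection on the components $a>n$,

$$\|(B_\pm-B_\pm^0)\Pi_n\|\le\sup_{a\ge n}\|w_a\|_\infty . \tag{8}$$

We shall prove that the right side tends to zero in both problems.

## 2. An arbitrary potential in a box

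Let $q_1=V\in L^2(0,\pi)$ be real, with mean $\bar V$. After $n-1$ ground states have been removed, the potential is

$$V_n=\frac{n(n-1)}{\sin^2x}+q_n .$$

We write $\|f\|_*=\|f-\bar f\|$ for the distance from $f$ to the constants.

**Theorem 1.** *For every real $V\in L^2(0,\pi)$, the distance*

$$\Big\|V_n-\frac{n(n-1)}{\sin^2x}-\bar V\Big\|$$

*decreases to zero. It decreases strictly at each step unless it is already zero. Moreover,*

$$\int_0^\pi(V-\bar V)^2\,dx=4\sum_{n=1}^\infty n\int_0^\pi\frac{(W_n+n\cot x)^2}{\sin^2x}\,dx . \tag{9}$$

*Proof.* Since $w_a$ vanishes at both walls, every $q_a$ has mean $\bar V$. Integrating (7) gives

$$\|q_{a+1}\|_*^2=\|q_a\|_*^2-4a\|w_a/\sin x\|^2 . \tag{10}$$

If the last term vanishes, $q_a$ is constant by (6). It therefore remains to prove that $\|q_n\|_*\to0$, since (9) then follows by summing (10).

By (10), $\sum_aa\|w_a\|^2<\infty$. Also $\|w_a'\|=\frac12\|q_{a+1}-q_a\|\le\|q_a\|_*\le\|V\|_*$. Lemma 2 gives $\sum_a\|w_a^2\|<\infty$.

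For $v\in H_0^1$ define $K_a^\pm v=-2a\,v\cot x\pm v'$. These two functions have the same mean, and integration by parts gives

$$\|K_a^+v\|_*^2=\|K_a^-v\|_*^2-4a\|v/\sin x\|^2 . \tag{11}$$

Modulo constants, (6) reads $q_a-w_a^2=K_a^-w_a$ and $q_{a+1}-w_a^2=K_a^+w_a$. We compare this with the linear recursion obtained by dropping $w_a^2$.

Fix $D\ge1$. Let $\mathcal P$ be the space of polynomials in $\cos x$ of degree at most $D$, modulo constants. Let $\mathcal S$ be the space of functions $\sin x\,P(\cos x)$ with $\deg P<D$. Both have dimension $D$, and $K_a^\pm$ map $\mathcal S$ to $\mathcal P$. By (11), $K_a^-$ is injective, hence bijective. So any $p_N\in\mathcal P$ determines sequences $v_a\in\mathcal S$ and $p_a\in\mathcal P$ through

$$p_a=K_a^-v_a,\qquad p_{a+1}=K_a^+v_a\qquad(a\ge N).$$

On the finite-dimensional space $\mathcal S$ we have $\|v'\|\le C_D\|v/\sin x\|$. Thus $\|p_a\|_*\le(2a+C_D)\|v_a/\sin x\|$, and (11) gives

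$$\|p_{a+1}\|_*^2\le\Big(1-\frac{4a}{(2a+C_D)^2}\Big)\|p_a\|_*^2 .$$

Since $\sum1/a$ diverges, $\|p_a\|_*\to0$.

Now apply (11) to $w_a-v_a$. We obtain $\|q_{a+1}-p_{a+1}-w_a^2\|_*\le\|q_a-p_a-w_a^2\|_*$, and hence

$$\limsup_{n\to\infty}\|q_n\|_*\le\|q_N-p_N\|_*+2\sum_{a\ge N}\|w_a^2\| . \tag{12}$$

Choose $N$ so that the sum is small. Then choose $D$ and $p_N$ so that the first term is small, which is possible because polynomials in $\cos x$ are dense in $L^2(0,\pi)$. ∎

The theorem determines the ladder operators at high levels. Since $w_n$ vanishes at both walls, $\|w_n\|_\infty^2\le\|w_n\|\|w_n'\|$. Together with (10), this gives

$$\sup_x|W_n(x)+n\cot x|\le(4n)^{-1/4}\|q_n\|_*\longrightarrow0 . \tag{13}$$

By (8), the ladder operators of every potential in the box approach in norm the operators

$$B_+^0=\Big(-\frac{d}{dx}-a\cot x\Big)T,\qquad B_-^0=T^\dagger\Big(\frac{d}{dx}-a\cot x\Big)$$

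of the free particle.

The ground states are $\varphi_n=\sin^nx\,\exp(-\int_0^xw_n)$, so $\varphi_n/\sin^nx\to1$ uniformly. Their product has a nontrivial limit. Indeed $\sum_{a\le n}w_a=\frac12\int_0^x(q_{n+1}-V)$, and therefore

$$\frac{\varphi_1(x)\cdots\varphi_n(x)}{(\sin x)^{n(n+1)/2}}\longrightarrow\exp\Big(\frac12\int_0^x(x-t)\big(V(t)-\bar V\big)\,dt\Big)$$

uniformly on $[0,\pi]$. For smooth $V$, the numerator is a constant multiple of the Wronskian of the first $n$ eigenfunctions [11].

For more regular potentials we can find the exact rate of convergence. The first correction depends on $V$ only through its values at the walls.

**Theorem 2.** *If $V\in C^2[0,\pi]$, then*

$$V_n(x)=\frac{n(n-1)}{\sin^2x}+\bar V+\frac{V(0)-V(\pi)}{4n}\cos x+o(1/n), \tag{14}$$

*where the error is $o(1/n)$ in $H^1(0,\pi)$, and in particular uniformly.*

*Proof.* We first check regularity. Near zero, (5) can be written as

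$$\frac{h'(x)}{x}=\int_0^1\Big(\frac{\sin tx}{\sin x}\Big)^{2a}\big((q_a-\epsilon_a)h\big)(tx)\,dt .$$

If $q_a\in C^2$, two applications of this formula give $h'/x\in C^2$. The differential equation then gives $h\in C^4$. The same holds at $\pi$. By induction, $w_a\in C^3[0,\pi]$ and $q_a\in C^2[0,\pi]$ for all $a$.

Put $s=\sin x$ and $c=\cos x$. At level $a$, write

$$w=w_a=sz,\qquad u=w''=sz''+2cz'-sz,\qquad p=\tfrac12(q_a+q_{a+1})=-2a\,cz+w^2+\epsilon_a .$$

Then $z\in C^2[0,\pi]$, $q_a=p-w'$ and $q_{a+1}=p+w'$. Constants $C$ below may depend on $V$ but not on $a$. Since $w'$ has mean zero,

$$\|w'\|\le\|u\|,\qquad \|w'\|_\infty^2\le2\|w'\|\|u\| .$$

We also know from the proof of Theorem 1 that $\|w'\|\le C$.

*Step 1: first derivatives.* Integration by parts gives

$$\int(cz)'u=\int\Big[\big(2c^2+s^2-\tfrac12\cos2x\big)z'^2+\big(s^2+\tfrac12\cos2x\big)z^2\Big]=\tfrac32\|z'\|^2+\tfrac12\|z\|^2 . \tag{15}$$

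With $N_a=\|q_a'\|$, it follows that

$$N_{a+1}^2-N_a^2=4\int p'u=-12a\|z'\|^2-4a\|z\|^2-4\int w'^3 . \tag{16}$$

The last term is at most $4\|w'\|_\infty\|w'\|^2\le C\|u\|\le C(N_a+N_{a+1})$ in absolute value. Hence $N_a\le Ca$, and so $\|w'\|_\infty\le C\sqrt a$. Since $w'^2=(sz'+cz)^2\le z'^2+z^2$, the right side of (16) is at most $-2a(\|z'\|^2+\|z\|^2)$ for large $a$. We conclude that $N_a$, $\|u\|$, $\|w'\|_\infty$ and $\|w\|_\infty$ are bounded, and that

$$\sum_aa\big(\|z_a'\|^2+\|z_a\|^2\big)<\infty . \tag{17}$$

*Step 2: second derivatives.* Direct calculation gives $s(cz)''=cu-2z'$ and $(sz')'=u-(cz)'$. Using these, (15) and integration by parts, we find

$$\begin{aligned}\|sq_{a+1}''\|^2-\|sq_a''\|^2&=4\int s^2p''u'\\&=-4a\int(4-\cos2x)u^2+8a\big(3\|z'\|^2+\|z\|^2\big)\\&\quad-8\int(s^2w'^2)'u-4\int(s^2w)'u^2 .\end{aligned}$$

By Step 1, the last two integrals are at most $C\|u\|^2$ in absolute value. For large $a$ the right side is therefore at most $-10a\|u\|^2+24a(\|z'\|^2+\|z\|^2)$. Summing and using (17), we obtain

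$$\sum_aa\|u_a\|^2<\infty . \tag{18}$$

*Step 3: decay of the higher harmonics.* Consider the quadratic form $Q(f)=\|f'\|^2-\|f\|_*^2$. For $f=\sum_{j\ge0} f_j\cos jx$,

$$Q(f)=\frac\pi2\sum_{j\ge2}(j^2-1)f_j^2\ge0 .$$

Let $Q_a=Q(q_a)$. Subtracting (10) from (16) gives

$$Q_{a+1}-Q_a=-12a\|z'\|^2-4\int w'^3 .$$

The quantity $p(0)-p(\pi)=-2a(z(0)+z(\pi))$ is bounded by Step 1, so $\|z\|_\infty\le C(1/a+\|z'\|)$. Since $\|u\|$ is bounded,

$$4\Big|\int w'^3\Big|=8\Big|\int ww'u\Big|\le8\|z\|_\infty\|u\|^2\le a\|z'\|^2+\frac Ca\|u\|^2 .$$

Thus

$$Q_{a+1}-Q_a\le-11a\|z'\|^2+\frac Ca\|u\|^2 . \tag{19}$$

Another integration by parts, followed by Cauchy–Schwarz, gives

$$Q(cz)=\int c^2z'^2+\frac1\pi\Big(\int sz'\Big)^2\le\|z'\|^2 .$$

Hence $Q(p)^{1/2}\le2a\|z'\|+\|(w^2)'\|\le2a\|z'\|+C\|u\|$. By the parallelogram identity,

$$Q_a+Q_{a+1}=2Q(p)+2Q(w')\le9a^2\|z'\|^2+C\|u\|^2 . \tag{20}$$

Eliminating $\|z'\|$ between (19) and (20), we get

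$$\Big(1+\frac{11}{9a}\Big)Q_{a+1}\le\Big(1-\frac{11}{9a}\Big)Q_a+\frac Ca\|u_a\|^2 .$$

For $G_a=a^2Q_a$ and large $a$, this implies

$$G_{a+1}\le\Big(1-\frac1{3a}\Big)G_a+Ca\|u_a\|^2 .$$

By (18) and the divergence of $\sum1/a$, we have $G_a\to0$. Consequently

$$q_n=\bar V+b_n\cos x+r_n,\qquad \|r_n\|_{H^1}=o(1/n),$$

for some numbers $b_n$.

*Step 4: the coefficient.* Let $\Delta_a=q_a(0)-q_a(\pi)$. Since $w'(0)=z(0)$ and $w'(\pi)=-z(\pi)$,

$$\Delta_a=-(2a+1)\big(z(0)+z(\pi)\big),\qquad\Delta_{a+1}=-(2a-1)\big(z(0)+z(\pi)\big).$$

Therefore $\Delta_n=(V(0)-V(\pi))/(2n-1)$ exactly. On the other hand, $\Delta_n=2b_n+o(1/n)$. This proves (14). ∎

## 3. Perturbations of the Hulthén potential

Consider now, on the half-line,

$$V(x)=-\frac{2\delta}{e^{\delta x}-1}+q_1(x),\qquad q_1\in L^2(0,\infty)\ \text{real}.$$

The unperturbed potential has one bound state for each $a$ with $\kappa_a>0$. For larger $a$, the family (2) continues through solutions that are not normalizable. We continue the perturbed hierarchy in the same way. With $\sigma_a=\inf\operatorname{spec}H_a\le0$, set

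$$E_a=\sigma_a\quad\text{if }\kappa_a\ge0,\qquad E_a=\min(\sigma_a,-\kappa_a^2)\quad\text{if }\kappa_a<0 .$$

For $q_1=0$ this rule reproduces (2) at every level.

There are two kinds of step.

- If $E_a=\sigma_a$, then either $\varphi_a$ is the ground state or $\sigma_a=0$. In both cases $k_a=\sqrt{-\sigma_a}$, and $k_a\ge-\kappa_a$.
- If $E_a<\sigma_a$, then $\varphi_a$ is not an eigenfunction, so it grows. In this case $k_a=\kappa_a$ and $\epsilon_a=0$.

For both kinds, $(k_a-\kappa_a)^2(2k_a+\kappa_a)\ge0$. By Lemma 1 the sequence $\sigma_a$ is nondecreasing, while $\kappa_a\to-\infty$. Hence all but finitely many steps are of the second kind.

**Theorem 3.** *For every real $q_1\in L^2(0,\infty)$ the following hold.*

*(i) The norm $\|q_n\|$ is nonincreasing, and*

$$\|q_1\|^2-\|q_n\|^2=\sum_{a<n}\Big[\frac43(k_a-\kappa_a)^2(2k_a+\kappa_a)+a\delta^2\int_0^\infty\frac{w_a^2\,dx}{\sinh^2(\delta x/2)}\Big]. \tag{21}$$

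*(ii) For all large $n$,*

$$\sup_{x>0}|W_n(x)-W_n^0(x)|\le\frac{\|q_1\|}{\sqrt{2|\kappa_n|}}=O(n^{-1/2}).$$

*(iii) For every finite $L$, $q_n\to0$ in $L^2(0,L)$.*

*Proof.* (i) At infinity, $W_a^0\to\kappa_a$ and $w_a\to k_a-\kappa_a$. Also $\epsilon_a=\kappa_a^2-k_a^2$. The bracket in (7) therefore tends to $-\frac43(k_a-\kappa_a)^2(2k_a+\kappa_a)$. Since $4(W_a^0)'=a\delta^2/\sinh^2(\delta x/2)$, integrating (7) and summing over $a$ gives (21).

(ii) Take $a$ so large that the step is of the second kind and $\|q_1\|^2<2|\kappa_a|^3$. Then (6) reads $w_a'=(2W_a^0+w_a)w_a-q_a$, and $W_a^0\le\kappa_a<0$. As long as $|w_a|\le|\kappa_a|$,

$$(w_a^2)'\le-2|\kappa_a|w_a^2+2|q_a||w_a|\le\frac{q_a^2}{2|\kappa_a|}.$$

Since $w_a(0)=0$, this gives $w_a^2\le\|q_1\|^2/(2|\kappa_a|)<\kappa_a^2$. By continuity the bound holds for all $x$.

(iii) In this part, norms are taken on $(0,L)$. Put $y=\delta x/2$ and $Z_a=-(a\delta/2)\coth y$, and define $K_a^\pm v=2Z_av\pm v'$. For $v\in H^1(0,L)$ with $v(0)=0$,

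$$\|K_a^+v\|^2-\|K_a^-v\|^2=4Z_a(L)v(L)^2-4\int_0^LZ_a'v^2\le0 . \tag{22}$$

For large $a$, equation (6) becomes

$$q_a-\rho_a=K_a^-w_a,\qquad q_{a+1}-\rho_a=K_a^+w_a,\qquad\rho_a=w_a^2+\frac{2w_a}{a}.$$

By (i), $\sum_aa\|w_a\|^2<\infty$ and $\|w_a'\|$ is bounded. Lemma 2 and Cauchy–Schwarz then give $\sum_a\|\rho_a\|<\infty$.

The linear recursion can be solved explicitly. For $j\ge1$ let $f_j=\cosh y\,\sinh^{j-1}y$. Then

$$K_a^\pm\sinh^jy=-\frac\delta2(2a\mp j)f_j .$$

If $p_N$ is a finite combination of the $f_j$, the recursion $p_a=K_a^-v_a$, $p_{a+1}=K_a^+v_a$ multiplies the coefficient of $f_j$ by $(2a-j)/(2a+j)$ at each step. Hence $p_a\to0$. Applying (22) to $w_a-v_a$, as in (12), we obtain

$$\limsup_{n\to\infty}\|q_n\|\le\|q_N-p_N\|+2\sum_{a\ge N}\|\rho_a\| .$$

The span of the $f_j$ is dense in $L^2(0,L)$, by the Weierstrass theorem in the variable $\sinh y$. Choosing first $N$ and then $p_N$ makes the right side arbitrarily small. ∎

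By (8) and (ii), the ladder operators of the perturbed problem approach those of the Hulthén potential in norm, with error $O(n^{-1/2})$.

Identity (21) also controls the bound states. For each $a$ with $\kappa_a>0$, the number $-k_a^2$ is the $a$-th negative eigenvalue of $H_1$, or zero if there is none. Dropping the other nonnegative terms gives

$$\sum_{\kappa_a>0}(k_a-\kappa_a)^2(2k_a+\kappa_a)\le\frac34\int_0^\infty q_1^2\,dx .$$

This is a Hulthén version of the bounds of [13,14].

The restriction to bounded intervals in (iii) is necessary. To see this, take $\delta>2$, so that the Hulthén potential has no bound state and $|\kappa_a|\ge a|\kappa_1|$. Let $q_1\ge0$ be nonzero, supported in $[L,\infty)$ with $L\ge1$, and such that $\|q_1\|^2<2|\kappa_1|^3$. Then every step is of the second kind, and $|w_a|\le|\kappa_a|$ by the proof of (ii). By uniqueness in (5), all the $w_a$ and $q_a$ vanish on $[0,L]$. Multiplying (7) by $e^{-\delta x}$ and integrating gives

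$$\int e^{-\delta x}(q_a^2-q_{a+1}^2)\ge\delta\int e^{-\delta x}w_a^2\Big(4|W_a^0|-\tfrac43|w_a|\Big)\ge\tfrac83\,\delta\,a|\kappa_1|\int e^{-\delta x}w_a^2 .$$

We sum over $a$ and use $\sinh^{-2}(\delta x/2)\le Ce^{-\delta x}$ for $x\ge1$. The right side of (21) is then at most $Ce^{-\delta L}\|q_1\|^2$, where $C$ depends only on $\delta$. For large $L$, therefore, $\|q_n\|$ has a positive limit. Part of the perturbation escapes to infinity.

## 4. Conclusions

The hidden families of [6] describe the high levels of the hierarchy of every square integrable perturbation of the box and of the Hulthén potential. In the box, the potentials converge monotonically, the sum rule (9) accounts for the whole variance of the original potential, and (14) gives the exact first correction for $C^2$ potentials. On the half-line, the potentials converge locally, and in general not globally. In both problems the superpotentials converge uniformly, so the ladder operators agree in the limit with the explicit shape invariant ones.

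The shape invariance obtained here is asymptotic, and it does not give the low eigenvalues of a general potential in closed form. It remains open to express the limit of $\|q_n\|$ in the Hulthén problem through the continuous spectrum.
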